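\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\tg}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Curvature flow with supercritical forcing]{Well-posedness of curvature flow with\\ supercritical incompressible forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a closed plane curve move with normal velocity equal to its curvature plus the normal component of a divergence-free field $u$. It is proved that the problem is well posed up to extinction whenever the stream function of $u$ lies in $L^1_tC_0$. This class contains $u\in L^1_tW^{1,1}$ and $u\in L^1_tBV$, which lie far beyond the critical scaling. All smooth approximations converge to the same flow of sets. If the stream function is also in $L^1_tC^\alpha$, then at almost every time the interface is a closed $C^{1,\alpha}$ curve of finite length which satisfies the motion law.
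\end{abstract}

\maketitle

\section{Introduction}

We are concerned with closed curves $\Gamma(t)\subset\R^2$ moving by
\begin{equation}\label{prob}
v=h+u^\perp ,
\end{equation}
where $v$ is the normal velocity, $h$ is the curvature vector and $u^\perp$ is the normal part of a given vector field. This law describes an interface carried by an incompressible fluid. The basic question is how rough $u$ may be for a solution to exist, and whether the solution is determined by the data.

For $u\in L^q_tW^{1,p}_x$, parabolic scaling singles out the line $1/p+1/q=1$. On the subcritical side, flows in the sense of Brakke \cite{Bra} were constructed by Liu, Sato and Tonegawa \cite{LST} and by Takasao and Tonegawa \cite{TT}. Liu and Tonegawa \cite{LT1} reached the critical line with the class $L^\infty_tL^2\cap L^2_tW^{1,2}$. Tashiro \cite{Tas} proved the area change formula for their flow, and in \cite{LT2} they solved the planar problem coupled with the Navier--Stokes equations. See also \cite{KLT} for rough gradient fields. For the supercritical range $1/p+1/q>1$, the authors of \cite{LT1} observe that no general existence theorem is available, and they expect that the interface cannot even keep a finite measure.

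We show that, for an incompressible field and a single closed curve, scaling is no obstruction to existence or uniqueness. Write $u=(\partial_2\psi,-\partial_1\psi)$. The only assumption is
\begin{equation}\label{class}
\psi\in L^1\big(0,\infty;C_0(\R^2)\big).
\end{equation}
Apart from decay at infinity, this holds for all divergence-free $u\in L^q_tW^{1,p}_x$ with $p,q\ge1$, and for the class $L^1_tBV$ of the DiPerna--Lions--Ambrosio theory \cite{DL,Amb}. It also allows $u$ to be a distribution. Under \eqref{class}, all smooth approximations converge to one flow of sets $E(t)$, which depends continuously on the data and vanishes exactly at time $|E(0)|/2\pi$ (Theorem \ref{main1}).

Suppose in addition that $\psi\in L^1_tC^\alpha$, as is the case for $p>1$. Then \emph{at almost every time the interface is a closed $C^{1,\alpha}$ curve of finite length, and it moves by \eqref{prob}} (Theorem \ref{main2}). A length bound uniform in time does fail (Section \ref{final}), as \cite{LT1} anticipates, but the length can be infinite only on a null set of times. This is an effect of the curvature. A smooth function that is merely transported by a Sobolev field can lose all Sobolev regularity at every positive time \cite{ACM}.

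We now describe the method. The works \cite{LST,TT,LT1} close an energy estimate by bounding the trace of $|u|^2$ on the curve, and no such bound is available here. We use instead that the outward normal speed in \eqref{prob} is $\partial_s(\psi-\theta)$, where $\theta$ is the tangent angle. It follows that the area swept out by a variation of solutions satisfies a heat equation. The maximum principle then gives
\begin{equation}\label{contr}
d(\Gamma(t),\Gamma'(t))\le d(\Gamma(0),\Gamma'(0))+\int_0^t\osc(\psi-\psi')\,dt'
\end{equation}
for a version $d$ of Hofer's distance. This yields a solution in an abstract completion. Since $d$ controls neither length nor $L^1$ distance, the main task is to show that this solution is a curve.

For this purpose we switch off the forcing at time $t$, let the curve move by curvature alone until a later time $t_0$, and differentiate in $t$. Let $\omega(t,\cdot)$ be the modulus of continuity of $\psi(\cdot,t)$. A suitable time average of the \emph{future} length is almost monotone. For $t_1$ close to a typical $t_0$ this gives
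\begin{equation}\label{introest}
\mathcal H^1(\Gamma(t_0))\le 2L_1\exp\Big(C\int_{t_1}^{t_0}\frac{\omega(t,\sqrt{t_0-t})}{t_0-t}\,dt\Big).
\end{equation}
Here $L_1$ is the length of $\Gamma(t_1)$ after a short unforced evolution. It is bounded in terms of the position of $\Gamma(t_1)$ in the completion, however long $\Gamma(t_1)$ is. For $\psi\in L^1_tC^\alpha$ the integral in \eqref{introest} is bounded by a Riesz potential of an $L^1$ function of time, so it is finite for almost every $t_0$.

Several ingredients come from elsewhere. The distance is that of Hofer and Chekanov \cite{Hof,Che}, modified to allow a change of area. Completions of this kind were studied by Humili\`ere \cite{Hum}. Heat equations for primitives are familiar in Lagrangian mean curvature flow \cite{Nev}, and the identity $u\cdot\nu=\partial_s\psi$ is used in \cite{LT2}. The idea that closeness in area yields regularity after a delay is due to Sobnack and Topping \cite{ST}; see also Lauer's length estimate \cite{Lau}. The covering argument in Section \ref{reg} follows the pattern of \cite{CKN}.

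Section \ref{not} states the results and Section \ref{key} contains the a priori estimates. The two theorems are proved in Sections \ref{exist} and \ref{reg}. Section \ref{final} discusses their limits, and the Appendix proves a regularity lemma for the unforced flow.

\section{Notation and main theorems}\label{not}

\subsection{Notation}
A smooth Jordan curve $\Gamma=\partial E$, with $E$ bounded, is parametrized counterclockwise by $\gamma:\R/\mathbb Z\to\R^2$. We write $s$ for arclength, $L(\Gamma)$ for the length and $|E|$ for the area. The unit tangent is $\tg=(\cos\theta,\sin\theta)$, the outer normal is $\nu$, and $\kappa=\theta_s$. Thus $h=-\kappa\nu$ and $u\cdot\nu=\partial_s(\psi\circ\gamma)$. Under a deformation with velocity $w\nu$,
\begin{equation}\label{var}
\partial(ds)=\kappa w\,ds,\qquad \partial\theta=-w_s,\qquad \partial\kappa=-w_{ss}-\kappa^2w,
\end{equation}
and the $L^1$ speed of $\chi_E$ is at most $\int|w|\,ds$. The space $C_0$ consists of the continuous functions on $\R^2$ vanishing at infinity. We set
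\[
\omega(t,\rho)=\sup_{|x-y|\le\rho}|\psi(x,t)-\psi(y,t)|,\qquad
Q_\rho(y,t)=B_\rho(y)\times(t-\rho^2,t+\rho^2).
\]

A stream function is \emph{elementary} if it is a step function of $t$ with values in $C_c^\infty(\R^2)$. Elementary functions are dense in the space \eqref{class}. For a time-independent $u\in C_c^\infty$, the law \eqref{prob} is uniformly parabolic and does not depend on the orientation. By the theorem of Angenent and Oaks \cite{Ang,Oak}, which extends that of Grayson \cite{Gra}, a smooth Jordan curve then stays smooth and embedded, and shrinks to a point if its lifespan is finite. Since
\[
\frac d{dt}|E(t)|=\int(\psi_s-\kappa)\,ds=-2\pi,
\]
an elementary $\psi$ and a smooth Jordan curve determine a solution on exactly $[0,|E(0)|/2\pi)$. We call it a \emph{classical flow}. If $\psi=0$ we call it a \emph{free flow} and write $S_r\Gamma=\partial(S_rE)$ for its position at time $r$.

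\subsection{Formulation of the problem for rough forcing}
For a function $w$ on a curve put
\[
\|w\|=\max_{a\le b\le a+1}\Big|\int_{\gamma|_{[a,b]}}w\,ds\Big| .
\]
Let $d(\Gamma,\Gamma')$ be the infimum of $\int_0^1\|w^\lambda\|\,d\lambda$ over piecewise smooth paths of smooth Jordan curves from $\Gamma$ to $\Gamma'$, where $w^\lambda$ is the normal speed. The enclosed area is $1$-Lipschitz for $d$. If $\overline E\subset E'$, a monotone path shows that $d(\Gamma,\Gamma')=|E'\setminus E|$. Let $\X$ be the complete metric space obtained from $d$.

A bounded simply connected domain $\Omega$ has an exhaustion by smooth Jordan domains. Such an exhaustion is a Cauchy sequence, and we denote its limit in $\X$ again by $\Omega$. If $|\Omega_k|\to|\Omega|$ and each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$, then $d(\Omega_k,\Omega)\to0$. We say that \emph{data converge}, $(\Omega_k,\psi_k)\to(\Omega,\psi)$, if $d(\Omega_k,\Omega)\to0$ and $\psi_k\to\psi$ in $L^1(0,\infty;C_0)$.

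\begin{definition}\label{def}
Let $T=|\Omega|/2\pi$. A \emph{generalized solution} with data $(\Omega,\psi)$ is a continuous path $X:[0,T)\to\X$ with $X(0)=\Omega$ and the following property. For every classical flow $\Gamma'$ with stream function $\psi'$,
\[
d(X(t),\Gamma'(t))\le d(\Omega,\Gamma'(0))+\int_0^t\osc(\psi-\psi')\,dt'
\quad\text{if }2\pi t+d(\Omega,\Gamma'(0))<|\Omega|.
\]
\end{definition}

We also need the right-hand side of \eqref{prob} on a rough curve. Let $\gamma:[0,L]\to\R^2$ be a closed $C^1$ curve of unit speed and rotation index one. For $\psi$ continuous and $\phi\in C^1_c(\R^2)$ put
\begin{equation}\label{vel}
\mathcal V(\gamma,\psi;\phi)=-2\pi\phi(\gamma(0))-\int_0^L(\psi\circ\gamma-\theta)\,\partial_s(\phi\circ\gamma)\,ds .
\end{equation}
If $\theta$ and $\psi\circ\gamma$ are absolutely continuous, this equals $\int\phi\,\partial_s(\psi\circ\gamma-\theta)\,ds$. So it is the distributional form of $\int\phi\,(h+u)\cdot\nu\,ds$.

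\subsection{Main results}
\begin{assumption}
We use the following conditions.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^2$ is a bounded simply connected domain, and $T=|\Omega|/2\pi$.
\item[(A2)] $u=(\partial_2\psi,-\partial_1\psi)$ with $\psi\in L^1(0,\infty;C_0)$.
\item[(A3)] $\int_0^T[\psi(\cdot,t)]_{C^\alpha}\,dt<\infty$ for some $\alpha\in(0,1)$.
\end{itemize}
\end{assumption}

Call $t_0\in(0,T)$ \emph{admissible} if
\begin{equation}\label{adm}
\lim_{\tau\downarrow0}\frac1\tau\int_{t_0-\tau}^{t_0}\omega(t,\sqrt{t_0-t})\,dt=0 .
\end{equation}
Since $\omega(t,\rho)\le\omega(t_0,\rho)+2\|\psi(t)-\psi(t_0)\|_\infty$, every Lebesgue point of $t\mapsto\psi(t)\in C_0$ is admissible. Hence almost every time is admissible. All flows of sets are taken to be empty after their extinction time.

\begin{theorem}\label{main1}
Assume {\rm(A1)} and {\rm(A2)}. There is exactly one generalized solution $X$. It determines measurable sets $E(t)$, defined at all admissible times, with the following properties.
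\begin{itemize}
\item[(E1)] For every sequence of classical flows whose data converge to $(\Omega,\psi)$,
\begin{equation}\label{conv}
\lim_{k\to\infty}\int_0^\infty|E_k(t)\triangle E(t)|\,dt=0 .
\end{equation}
\item[(E2)] $|E(t)|=|\Omega|-2\pi t$. If $\Omega\subset\Omega'$ and the forcing is the same, then $E(t)\subset E'(t)$ up to a null set.
\item[(E3)] Two generalized solutions satisfy \eqref{contr} when $2\pi t+d(\Omega,\Omega')<|\Omega|$. Moreover, \eqref{conv} holds for any data $(\Omega_k,\psi_k)\to(\Omega,\psi)$ satisfying {\rm(A1)} and {\rm(A2)}.
\item[(E4)] Let $d(\Omega_k,\Omega)\to0$. Let the $\psi_k$ be supported in a fixed compact set and bounded in $L^q_tC^\alpha$, with $q>1$ and $\alpha>0$. Then \eqref{conv} holds as soon as $\psi_k\to\psi$ in the sense of distributions.
\item[(E5)] If $\int_0^{t_0}\omega(t,\sqrt{t_0-t})(t_0-t)^{-1}dt<\infty$, then $t_0$ is admissible and $E(t_0)$ has finite perimeter. For $\psi\in L^q_tC^\alpha$ with $1\le q<\infty$ and $0<\alpha<1$, this holds outside a set of times of Hausdorff dimension at most $\max\{0,1-q\alpha/2\}$.
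\item[(E6)] If $u\in L^1_tL^\infty$, then $|E(t)\triangle\Omega|\to0$ as $t\downarrow0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
Assume {\rm(A1)--(A3)}. For almost every $t\in(0,T)$ the following hold.
\begin{itemize}
\item[(R1)] There is a closed immersed $C^{1,\alpha}$ curve $\gamma_t$ whose winding number equals $\chi_{E(t)}$ almost everywhere. It is a $C^1$ limit of smooth Jordan curves.
\item[(R2)] For every $\phi\in C^1_c(\R^2)$,
\[
\operatorname*{ap\,lim}_{t'\to t}\frac1{t'-t}\Big(\int_{E(t')}\phi\,dx-\int_{E(t)}\phi\,dx\Big)=\mathcal V(\gamma_t,\psi(\cdot,t);\phi).
\]
Here $\operatorname{ap\,lim}$ is the limit along a set of times of density one at $t$.
\end{itemize}
\end{theorem}

\subsection{Discussion on the main results}
\begin{itemize}
\item[(A2)] The stream function is the convolution of $u$ with a kernel of size $1/|x|$. Hence (A2) holds for divergence-free $u\in L^1_tL^{2,1}$, where $L^{2,1}$ is the Lorentz space. This space contains $BV(\R^2)$ by \cite{Alv}. It also contains $W^{1,p}(\R^2)$ for $1\le p<2$, and the compactly supported fields in $L^p$, $p>2$, or in any $W^{1,p}$.
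\item[(A3)] One may take $\alpha=2-2/p$ if $u\in L^1_tW^{1,p}$ with $1<p<2$, and $\alpha=1-2/p$ if $u\in L^1_tL^p$ with $2<p<\infty$. In the second case $u$ has no trace on curves.
\item[(E1)] This property characterizes $E$ without reference to Definition \ref{def}. The whole sequence converges, whatever the approximation.
\item[(E4)] Compactness under weak convergence of the forcing is raised in \cite[Section 6]{LT1}. This gives a positive answer in the present class.
\item[(E5)] For $u\in L^q_tW^{1,p}$ with $1<p<2$ we have $1-q\alpha/2=q(1/p+1/q-1)$. The bound thus reaches zero exactly on the critical line.
\item[(E6)] In general the initial datum is attained in the distance $d$. We show after Corollary \ref{cor} that the point $\Omega\in\X$ determines $\Omega$ up to a null set.
\item[(R1)] As in \cite{LT1}, the curve may touch itself tangentially.
\item[(R2)] This is the differential form of the area change formula of \cite{Tas}.
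\end{itemize}

\section{Key a priori estimates}\label{key}

All flows in this section are classical, and $C$ denotes absolute constants.

\subsection{The contraction property}

\begin{proposition}\label{lin}
Let $\Gamma^\lambda(t)$ be a smooth family of classical flows with stream functions $\psi^\lambda$, parametrized so that $\gamma_t=-\kappa\nu+u^\lambda\circ\gamma$. Put $w=\gamma_\lambda\cdot\nu$ and $\dot\psi=\partial_\lambda\psi^\lambda$. Then
\begin{equation}\label{jac}
\partial_t(w|\gamma_x|)=\partial_x(w_s+\dot\psi\circ\gamma),\qquad \frac d{dt}\|w\|\le\osc\dot\psi\quad\text{for a.e. }t.
\end{equation}
Consequently \eqref{contr} holds for two classical flows whenever $2\pi t+d(\Gamma(0),\Gamma'(0))<|E(0)|$.
\end{proposition}

\begin{proof}
We have
\begin{gather*}
\det(\gamma_\lambda,\gamma_x)=w|\gamma_x|,\qquad
\det(\gamma_t,\gamma_x)=\partial_x(\psi^\lambda\circ\gamma-\theta),\\
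\det(\gamma_t,\gamma_\lambda)=\nabla\psi^\lambda\cdot\gamma_\lambda-\kappa\,\gamma_\lambda\cdot\tg,\qquad
\theta_\lambda=-w_s+\kappa\,\gamma_\lambda\cdot\tg .
\end{gather*}
The equation in \eqref{jac} follows on inserting these into the identity
\[
\partial_t\det(\gamma_\lambda,\gamma_x)=\partial_\lambda\det(\gamma_t,\gamma_x)-\partial_x\det(\gamma_t,\gamma_\lambda).
\]

Thus $\partial_t\int_a^bw\,ds=[w_s+\dot\psi\circ\gamma]_a^b$. At a maximum of $\int_a^bw\,ds$ with $a<b<a+1$ we have $w_s(b)\le0\le w_s(a)$. If $b-a\in\{0,1\}$, the bracket vanishes. The same applies to $-w$, and the inequality follows.

For the last claim take an almost minimizing path of initial curves and $\psi^\lambda=(1-\lambda)\psi+\lambda\psi'$. All curves of the path enclose an area larger than $2\pi t$, so their flows exist up to time $t$. Now integrate \eqref{jac} in $t$ and $\lambda$.
\end{proof}

For free flows we denote time by $r$ and use the normal parametrization. By \eqref{jac}, a variation $w$ of free flows has a primitive $f$ on the universal cover of the curve with
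\begin{equation}\label{heat}
f_s=w,\qquad f_r=f_{ss}.
\end{equation}

\subsection{Length after a delay}

\begin{lemma}\label{w2}
Let $w$ be a variation of free flows on $[a,b]$, and let $L(r)$ be the length. Then
\[
\int_a^b\!\!\int w^2\,ds\,dr\le 9\,\|w(a)\|^2L(a).
\]
\end{lemma}

\begin{proof}
We may assume $\|w(a)\|=1$, so that $\|w(r)\|\le1$. The number $A=\int w\,ds$ is constant, and $|A|\le1$. Put $K=\int\kappa^2ds=-L'$, and note that $LK\ge4\pi^2$. The normalized arclength $\sigma(x,r)=L^{-1}\int_0^xds$ satisfies $|\sigma_r|\le K/L$ by \eqref{var}.

The function $g=f-A\sigma-c(r)$ is periodic, and we choose $c(r)$ so that $\int g\,ds=0$. Then $|g|\le\osc g\le2$. By \eqref{heat},
\[
\frac d{dr}\int g^2ds=-2\int g_s^2\,ds-2A\int g\sigma_r\,ds-\int\kappa^2g^2ds\le-2\int g_s^2\,ds+4K .
\]
Hence $\int_a^b\!\int g_s^2\le4L(a)$. It remains to note that $\int w^2ds=\int g_s^2\,ds+A^2/L\le\int g_s^2\,ds+K$.
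\end{proof}

\begin{proposition}\label{delay}
Let $0<a<b$ and $d=d(\Gamma,\Gamma')$. Assume $d<a/6$ and $2\pi b+d<|E|$. Then
\[
L(S_a\Gamma')\le2L(\Gamma),\qquad \int_a^b|S_rE\triangle S_rE'|\,dr\le6\sqrt b\,L(\Gamma)\,d .
\]
\end{proposition}

\begin{proof}
Take an almost minimizing path $\Gamma^\lambda$, and let $\ell(\lambda)<a/6$ be the $d$-length of its part over $[0,\lambda]$. Put
\[
L(\lambda,r)=L(S_r\Gamma^\lambda),\qquad I(\lambda)=\int_{3\ell(\lambda)}^aL(\lambda,r)\,dr .
\]
The variation $w$ satisfies $\|w\|\le\ell'$ at all times, and $\int_{3\ell}^a\!\int\kappa^2\le L(\lambda,3\ell)$. Lemma \ref{w2} and the Cauchy--Schwarz inequality give
\[
I'=-3\ell'L(\lambda,3\ell)+\int_{3\ell}^a\!\int\kappa w\,ds\,dr\le0 .
\]
Length decreases in $r$, so $\frac a2L(\lambda,a)\le I(\lambda)\le I(0)\le aL(\Gamma)$ for all $\lambda$. This proves the first bound. By Lemma \ref{w2} again, $\int_a^b\!\int|w|\le3\sqrt b\,\ell'L(\lambda,a)$. Integration in $\lambda$ gives the second.
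\end{proof}

\begin{corollary}\label{cor}
Let $\Gamma_k=\partial E_k$ converge in $\X$ to a point $Y$, and let $0<r<\lim|E_k|/2\pi$. For large $k$, the curves $S_r\Gamma_k$ have bounded length and lie in a bounded set. The sets $S_rE_k$ converge in $L^1$ to a set $S_rY$ that depends only on $Y$ and $r$.
\end{corollary}

\begin{proof}
For the length bound, apply Proposition \ref{delay} with $\Gamma=\Gamma_{k_0}$, where $k_0$ is large and fixed.

Next apply it to $S_a\Gamma_k$ and $S_a\Gamma_l$, with $a>0$ small. These curves have bounded length, and their distance tends to zero by Proposition \ref{lin}. So $\chi_{S_rE_k}$ is Cauchy in $L^1(dx\,dr)$, locally in $r>0$. For any free flow,
\begin{equation}\label{holder}
|S_rE\triangle S_{r'}E|\le\int_r^{r'}\!\!\int|\kappa|\le L(S_r\Gamma)\sqrt{r'-r}\qquad(r<r').
\end{equation}
Hence the sets converge for each $r$. Interlacing two sequences shows that the limit depends only on $Y$. The limit has positive area and the diameters are bounded, so the curves stay in a bounded set.
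\end{proof}

If $E'\Subset\Omega$ is a smooth Jordan domain, then $S_rE'\subset S_r\Omega$ and $|S_r\Omega|=|\Omega|-2\pi r$. Thus $S_r\Omega\to\Omega$ in $L^1$ as $r\downarrow0$, and the point $\Omega\in\X$ determines the set $\Omega$.

\subsection{Switching off the forcing}
For a classical flow with extinction time $T$ put
\[
\Gamma(t,r)=\partial E(t,r)=S_{r-t}\Gamma(t),\qquad L(t,r)=L(\Gamma(t,r))\qquad(0\le t\le r<T).
\]
From now on $w$ is the normal speed of $t\mapsto\Gamma(t,r)$. For fixed $t$ it is a variation of free flows. Differentiating $\Gamma(t,t)=\Gamma(t)$ gives $w=\partial_s(\psi\circ\gamma)$ at $r=t$. So $w=f_s$, where $f$ is the periodic solution of \eqref{heat} with $f=\psi(\gamma,t)$ at $r=t$.

Let $\Phi$ be either the constant $1$ or a backward heat kernel
\[
\Phi_{y,t_*}(x,r)=(4\pi(t_*-r))^{-1/2}\exp\big(-|x-y|^2/4(t_*-r)\big).
\]
Put $\Theta(t,r)=\int_{\Gamma(t,r)}\Phi\,ds$ and $Z=\kappa+\nu\cdot\nabla\log\Phi$. By \eqref{var} and Huisken's formula \cite{Hui,Eck}, for any smooth function $g$ on the curves,
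\begin{equation}\label{huisken}
\partial_t\Theta=\int wZ\Phi\,ds,\qquad
\frac{\partial}{\partial r}\int g\Phi\,ds=\int(g_r-g_{ss}-gZ^2)\Phi\,ds .
\end{equation}
In particular $\Theta$ is nonincreasing in $r$.

\begin{lemma}\label{local}
There is an absolute constant $c_1\ge1$ with the following property. Let $\rho>0$ and $t\le a<b\le t+2\rho^2$, with $b<T$ and $b<t_*$. Let $\psi_\rho$ be the mollification of $\psi(\cdot,t)$ at scale $\rho$, and write $\omega=\omega(t,\rho)$. Then $|f-\psi_\rho\circ\gamma|\le c_1\omega$ for $t\le r\le b$, and
\[
\int_a^b\!\!\int w^2\Phi\,ds\,dr\le c_1^2\omega^2\,\Theta(t,a),\qquad
\int_a^b|\partial_t\Theta(t,r)|\,dr\le c_1\omega\,\Theta(t,a).
\]
\end{lemma}

\begin{proof}
We have $|\psi-\psi_\rho|+\rho|\nabla\psi_\rho|+\rho^2|\nabla^2\psi_\rho|\le C\omega$. Since $\gamma_r=\gamma_{ss}$, the function $g=f-\psi_\rho\circ\gamma$ satisfies
\[
g_r-g_{ss}=\nabla^2\psi_\rho(\tg,\tg).
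\]
The maximum principle gives $|g|\le C\omega$. Applying \eqref{huisken} to $g^2$ gives $\int_a^b\!\int g_s^2\Phi\le C\omega^2\Theta(t,a)$. As $|w|\le|g_s|+C\omega/\rho$, the first integral bound follows. The second follows from the first and from $\int_a^b\!\int Z^2\Phi\le\Theta(t,a)$.
\end{proof}

Given $t_0$, we abbreviate
\[
\tau=t_0-t,\qquad e(t)=\omega(t,\sqrt\tau).
\]
The next proposition is the main estimate. Put $\eps_1=1/(8c_1)$.

\begin{proposition}\label{mainest}
Let $0\le t_1<t_0<T$, $t_*>t_0$ and $\tau_1=t_0-t_1$. Suppose that
\begin{equation}\label{small}
\int_t^{t_0}e\,dt'\le\eps_1(t_0-t)\qquad\text{for all }t\in[t_1,t_0].
\end{equation}
Then, for $t_1\le t<t_0$ and $t_0-\tau/4\le r\le t_0$,
\begin{equation}\label{theta}
\Theta(t,r)\le2\,\Theta(t_1,t_1+\tau_1/4)\exp\Big(2c_1\int_{t_1}^t\frac{e(t')}{t_0-t'}\,dt'\Big).
\end{equation}
With $L_1=L(t_1,t_1+\tau_1/4)$ we also have
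\begin{equation}\label{l1}
|E(t,t_0)\triangle E(t_0)|\le CL_1(\tau_1\tau)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
\beta(t)=t_0-\frac\tau2-c_1\int_t^{t_0}e\,dt',\qquad
I(t)=\int_{\beta(t)}^{t_0}\Theta(t,r)\,dr,\qquad J(t)=\frac{I(t)}{t_0-\beta(t)} .
\]
By \eqref{small}, $\tau/2\le t_0-\beta\le3\tau/4$. Also $\beta'=\frac12+c_1e$. Lemma \ref{local} and monotonicity in $r$ give
\[
I'\le-\beta'\,\Theta(t,\beta)+c_1e\,\Theta(t,\beta)=-\tfrac12\Theta(t,\beta)\le-\tfrac12J .
\]
Therefore
\[
J'=\frac{I'+\beta'J}{t_0-\beta}\le\frac{2c_1e}{\tau}\,J .
\]
Monotonicity in $r$ also gives $J(t_1)\le\Theta(t_1,t_1+\tau_1/4)$, and $\Theta(t,r)\le2J(t)$ for $r\ge t_0-\tau/4$. This proves \eqref{theta}.

Integration by parts and \eqref{small} bound the integral in \eqref{theta} by $\eps_1(1+\log(\tau_1/\tau))$. With $\Phi=1$ we obtain
\[
\bar L(t):=L(t,t_0-\tau/4)\le3L_1(\tau_1/\tau)^{1/4}.
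\]
Let $U(t)=\int_0^1\chi_{E(t,t_0-z\tau/4)}\,dz$. The curve $\Gamma(t,t_0-z\tau/4)$ has normal speed $w-z\kappa/4$. By Lemma \ref{local}, the $L^1$ speed of $U$ is therefore at most
\[
\frac4\tau\int_{t_0-\tau/4}^{t_0}\int(|w|+|\kappa|)\,ds\,dr\le C(1+e)\bar L\tau^{-1/2}\le CL_1\tau_1^{1/4}(1+e)\tau^{-3/4}.
\]
We integrate over $[t,t_0]$, using \eqref{small} on dyadic intervals. This gives $\|U(t)-\chi_{E(t_0)}\|_{L^1}\le CL_1(\tau_1\tau)^{1/4}$. Finally $\|U(t)-\chi_{E(t,t_0)}\|_{L^1}\le\bar L\sqrt\tau$ by \eqref{holder}, and \eqref{l1} follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{exist}

Take classical flows $\Gamma_k$ whose data converge to $(\Omega,\psi)$. Quantities belonging to them carry the index $k$. By Proposition \ref{lin}, $\Gamma_k(t)$ converges in $\X$, locally uniformly on $[0,T)$. The limit $X$ is a generalized solution, and \eqref{contr} passes to the limit. Any generalized solution equals $X$, as we see by taking $\Gamma'=\Gamma_k$ in Definition \ref{def}. By Corollary \ref{cor}, the sets
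\[
E(t,r):=S_{r-t}X(t)=\lim_{k\to\infty}E_k(t,r)\qquad(0\le t<r<T)
\]
are well defined and depend only on $X$.

\begin{proposition}\label{sets}
If $t_0$ is admissible, then $E(t_0):=\lim_{t\uparrow t_0}E(t,t_0)$ exists in $L^1$. Moreover {\rm(E5)} holds.
\end{proposition}

\begin{proof}
Choose $t_1$ so that $\psi$ satisfies \eqref{small} with $\eps_1/2$ in place of $\eps_1$. Let $t_1\le t<t'<t_0$. For large $k$, the classical flow with stream function $\psi_k\chi_{[0,t']}$ satisfies \eqref{small}. Indeed $e_k\to e$ in $L^1$, and the condition is trivial at times later than $t'$. This flow equals $E_k(t',t_0)$ at time $t_0$.

By Corollary \ref{cor}, $L_1:=\limsup_kL_k(t_1,t_1+\tau_1/4)$ is finite. So \eqref{l1} gives
\[
|E(t,t_0)\triangle E(t',t_0)|\le CL_1(\tau_1\tau)^{1/4},
\]
and the limit exists.

If the integral in (E5) is finite, then \eqref{adm} holds. We apply \eqref{theta} with $\Phi=1$ to the same flows. By lower semicontinuity, the perimeters of $E(t,t_0)$, and then of $E(t_0)$, are at most $2L_1\exp(2c_1\int_{t_1}^{t_0}e/\tau\,dt)$.

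Finally let $m(t)=[\psi(\cdot,t)]_{C^\alpha}$ belong to $L^q$, and let $a>\max\{0,1-q\alpha/2\}$. By the density theorem for the finite measure $m^q\,dt$, we have $\int_{t_0-\tau}^{t_0}m^q=O(\tau^a)$ for $\mathcal H^a$-almost every $t_0$. For such $t_0$, H\"older's inequality gives
\[
\frac1\tau\int_{t_0-\tau}^{t_0}e\,dt=O\big(\tau^{\alpha/2-(1-a)/q}\big).
\]
The exponent is positive, so the integral in (E5) converges.
\end{proof}

\begin{proposition}\label{crit}
Let $\Gamma_k$ be any classical flows such that
\begin{equation}\label{critcond}
\Gamma_k(t)\to X(t)\text{ in }\X\text{ for all }t<T,\qquad
\lim_{\rho\to0}\limsup_{k\to\infty}\int_0^T\omega_k(t,\rho)\,dt=0 .
\end{equation}
Then \eqref{conv} holds. If $t_0$ is admissible and all $\psi_k$ satisfy \eqref{small} with the same $t_1$, then $E_k(t_0)\to E(t_0)$ in $L^1$.
\end{proposition}

\begin{proof}
We begin with the second claim. By \eqref{l1} and Corollary \ref{cor},
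\[
\limsup_k|E_k(t_0)\triangle E(t_0)|\le CL_1(\tau_1\tau)^{1/4}+|E(t,t_0)\triangle E(t_0)| ,
\]
and the right-hand side tends to zero as $t\uparrow t_0$.

For the first claim fix $\rho>0$. Let $B_k$ be the set of times at which the one-sided maximal function of $\omega_k(\cdot,\rho)\chi_{(0,T)}$ exceeds $\eps_1$. Then $|B_k|\le C\int_0^T\omega_k(t,\rho)\,dt$. If $t_0\in(\rho^2,T)\setminus B_k$, then $\psi_k$ satisfies \eqref{small} with $t_1=t_0-\rho^2$. The second claim, applied to subsequences, shows that
\[
(1-\chi_{B_k}(t_0))\,|E_k(t_0)\triangle E(t_0)|\to0\qquad\text{for almost every }t_0\in(\rho^2,T).
\]
The areas are bounded and the extinction times converge to $T$. We conclude by dominated convergence, letting $k\to\infty$ and then $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Convergence of the data implies \eqref{critcond}, so (E1) holds. By (E1), any sequence of generalized solutions can be replaced by classical flows with errors tending to zero, both in the data and in \eqref{conv}. Hence \eqref{critcond} implies \eqref{conv} for generalized solutions too. This proves (E3).

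The area formula and the comparison principle hold for classical flows. They pass to $E(t,t_0)$ and then to $E(t_0)$, which gives (E2).

For (E4), the second condition in \eqref{critcond} is clear, and we verify the first. Fix $t<T$ and a small $\eps>0$. Choose a classical flow $\Gamma'$, with stream function $\psi'$, whose data are within $\eps$ of $(\Omega,\psi)$. Mollify $\psi_k-\psi$ in space at a small scale independent of $k$, and average it over sufficiently short time intervals. By the H\"older bound, we obtain elementary functions $\xi_k$ with
\[
\|\psi_k-\psi-\xi_k\|_{L^1_tC_0}<\eps .
\]
They are bounded in $L^q_tC^n$ for every $n$ and tend to zero as distributions. By the Arzel\`a--Ascoli theorem and uniqueness for ordinary differential equations, the flow maps generated by $\psi'+\xi_k$ converge to that of $\psi'$ in every $C^n$, uniformly in time.

Pulled back by its flow map, \eqref{prob} becomes curvature flow for a time-dependent metric. These metrics converge uniformly with all space derivatives. By continuous dependence for quasilinear parabolic equations, the classical flows from $\Gamma'(0)$ with stream functions $\psi'+\xi_k$ converge at time $t$ to $\Gamma'(t)$ in $C^1$, and hence in $d$. Now \eqref{contr} gives $\limsup_kd(X_k(t),X(t))\le C\eps$. This proves (E4).

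For (E6), choose the approximations so that $\int_0^t\|u_k\|_\infty\le\int_0^t\|u\|_\infty+o(1)$, uniformly in $t$. Discs whose radius satisfies $R'=-1/R-\|u_k\|_\infty$ are inner barriers. Hence each compact subset of $\Omega$ lies in $E(t)$, up to a null set, for small $t$. Since $|E(t)|\le|\Omega|$, (E6) follows.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{reg}

We need the following criterion for free flows, which is proved in the Appendix. It requires no bound on the number of strands.

\begin{lemma}\label{epsreg}
There are absolute constants $\eps_2,c_2\in(0,1/2)$ with the following property. If a free flow is defined for $|r-t_0|\le\rho^2$ and
\[
\iint_{Q_{\rho/2}(y,t_0)}\kappa^2\,ds\,dr\le\eps_2\rho,
\]
then $|\kappa|\le1/(c_2\rho)$ in $Q_{c_2\rho}(y,t_0)$.
\end{lemma}

\subsection{Uniform bounds}
We may take $\psi=0$ for $t>T$. We form $\psi_k$ by averaging in time and by mollifying and cutting off in space. Then $[\psi_k(\cdot,t)]_{C^\alpha}$ is bounded by functions of $t$ that converge in $L^1$. After passing to a subsequence, there is $m\in L^1$ with
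\[
\omega(t,\rho)\le m(t)\rho^\alpha,\qquad \omega_k(t,\rho)\le m(t)\rho^\alpha\quad\text{for all }k.
\]
By the maximal theorem, the compact sets
\[
\G_M=\Big\{t_0\in[1/M,T-1/M]:\int_{t_0-\tau}^{t_0}m\,dt\le M\tau\ \text{ for }0<\tau\le t_0\Big\}
\]
cover almost all of $(0,T)$. Fix $M$. For $t_0\in\G_M$,
\begin{equation}\label{emorrey}
\int_t^{t_0}e_k\,dt'\le M\tau^{1+\alpha/2},\qquad\int_t^{t_0}\frac{e_k(t')}{t_0-t'}\,dt'\le C\tau^{\alpha/2}.
\end{equation}
In this section constants may depend on the data and on $M$. They do not depend on $k$, which is always large, or on $t_0\in\G_M$.

Choose $\tau_0<1/(2M)$ with $M(2\tau_0)^{\alpha/2}\le\eps_1$. For $t_0\in\G_M$ take $t_1\in\tau_0\mathbb Z$ with $\tau_0\le t_0-t_1<2\tau_0$. Then \eqref{small} holds for all $k$, and $t_0$ is admissible. By Proposition \ref{crit},
\begin{equation}\label{ptconv}
E_k(t_0)\to E(t_0)\quad\text{in }L^1\text{ for every }t_0\in\G_M .
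\end{equation}

Only finitely many $t_1$ occur, so Corollary \ref{cor} bounds $L_k(t_1,t_1+\tau_1/4)$ uniformly. Hence the right-hand side of \eqref{theta} is bounded, for $\Phi=1$ and for all kernels with $t_*>t_0$. By monotonicity the bound persists for $t_0\le r<t_*$. It follows that there is $\Lambda$ such that, for $0<\tau\le\tau_0$, $|r-t_0|\le\tau/4$ and $y\in\R^2$,
\begin{gather}
L_k(t,r)\le\Lambda,\qquad
\mathcal H^1(\Gamma_k(t,r)\cap B_\rho(y))\le\Lambda\rho\quad\text{if }\rho^2\ge|r-t_0|,\label{dens}\\
\int_{t_0-\tau/4}^{t_0+\tau/4}\!\!\int_{B_{\sqrt\tau}(y)}\kappa^2\,ds\,dr\le\Lambda\sqrt\tau,\qquad
\int_{t_0-\tau/4}^{t_0+\tau/4}\!\!\int_{B_{\sqrt\tau}(y)}w^2\,ds\,dr\le\Lambda e_k(t)^2\sqrt\tau .\label{diss}
\end{gather}
For \eqref{dens} take $t_*=t_0+2\rho^2$. For \eqref{diss} take $t_*=t_0+\tau$. Then $\Phi\ge\tau^{-1/2}/C$ and $|\kappa-Z|\le C\tau^{-1/2}$ on the domain of integration, and we use \eqref{huisken} and Lemma \ref{local}.

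\subsection{Almost every time is regular}

\begin{proposition}\label{regular}
There is $\delta\in(0,1/2)$ such that for almost every $t_0\in\G_M$ there is $N$ with
\begin{equation}\label{R}
|\kappa|\le\frac1{\delta\sqrt\tau}\quad\text{on }\Gamma_k(t,r)\qquad\text{for }k\ge N,\quad0<\tau\le\frac1N,\quad|r-t_0|\le\delta^2\tau .
\end{equation}
Here the $\Gamma_k$ are replaced by a subsequence that does not depend on $t_0$.
\end{proposition}

\begin{proof}
Let $\eta$ be the reciprocal of a large integer, to be chosen in terms of $\Lambda$ only, and put $\rho_j=\eta^j$. Fix a smooth $\zeta$ with values in $[0,1]$, supported in $Q_1(0,0)$ and equal to $1$ on $Q_{1/2}(0,0)$. For $t_0\in\G_M$ and $y\in\R^2$ let $\zeta_j$ be its parabolic rescaling to $Q_{\rho_j}(y,t_0)$. Define
\[
D_j(t)=\frac1{\rho_j}\int\!\!\int_{\Gamma_k(t,r)}\zeta_j\kappa^2\,ds\,dr\qquad\text{for }t\in I_j:=\{t:16\rho_j^2\le t_0-t\le16\rho_{j-1}^2\}.
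\]

\emph{Step 1: $D_j$ is almost constant on $I_j$.} Along a free flow,
\[
\frac d{dr}\int\zeta_j\,ds=\int(F-\zeta_j\kappa^2)\,ds,\qquad F(x,\theta,r):=\partial_r\zeta_j-\nabla^2\zeta_j(\tg,\tg).
\]
So $\rho_jD_j=\iint F\,ds\,dr$. By \eqref{var} and an integration by parts,
\[
\rho_jD_j'=\iint w\big(\nu\cdot\nabla F+\tg\cdot\nabla F_\theta+\kappa(F+F_{\theta\theta})\big)\,ds\,dr .
\]
With \eqref{dens} and \eqref{diss} this gives
\[
|D_j'|\le C\rho_j^{-3}\iint_{Q_{\rho_j}(y,t_0)}|w|\,(\rho_j^{-1}+|\kappa|)\,ds\,dr\le C(\eta)\,\frac{e_k(t)}\tau .
\]
By \eqref{emorrey} there is $j_0$, independent of $k$, $y$ and $t_0$, such that $16\rho_{j_0-1}^2\le\tau_0$ and $\osc_{I_j}D_j\le\eps_2/2$ for $j\ge j_0$.

\emph{Step 2: smallness passes to finer scales.} Suppose that $D_j\le\eps_2/2$ at some point of $I_j$, where $j\ge j_0$. Then $D_j\le\eps_2$ on $I_j$. By Lemma \ref{epsreg},
\begin{equation}\label{curvj}
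|\kappa|\le1/(c_2\rho_j)\quad\text{on }\Gamma_k(t,\cdot)\text{ in }Q_{c_2\rho_j}(y,t_0),\qquad\text{for all }t\in I_j .
\end{equation}
Let $\eta\le c_2$. At the common endpoint of $I_j$ and $I_{j+1}$, \eqref{curvj} and \eqref{dens} give $D_{j+1}\le2\Lambda\eta^2/c_2^2$. This is at most $\eps_2/2$ for small $\eta$. By induction, \eqref{curvj} holds for all larger indices as well.

\emph{Step 3: counting.} If $n\rho_{j-1}^2<t_0\le(n+1)\rho_{j-1}^2$ with $n$ an integer, put $t^j=(n-8)\rho_{j-1}^2$. Then $t^j\in I_j$, and only countably many such times occur. For each of them, the measures $\kappa^2\,ds\,dr$ of the free flows $\Gamma_k(t^j,\cdot)$ are locally bounded on $\R^2\times(t^j,T)$, by Corollary \ref{cor}. Along a diagonal subsequence they converge weakly to measures $\mu_{t^j}$. Let
\[
\Sigma=\Big\{(y,t_0)\in\R^2\times\G_M:\ \int\zeta_j\,d\mu_{t^j}\ge\tfrac12\eps_2\rho_j\ \text{ for all }j\ge j_0\Big\}.
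\]

Partition space-time into boxes of generation $j$, each the product of a grid square of side $\rho_j$ and an interval $(n\rho_j^2,(n+1)\rho_j^2]$. Let $j\ge j_0$, and let $P$ be a box of generation $j-1$ containing a point $(y,t_0)\in\Sigma$. All points of $P$ have the same $t^j$, and $\tau=t_0-t^j$ lies between $8\rho_{j-1}^2$ and $9\rho_{j-1}^2$.

Choose a point of $\Sigma$ in each box of generation $j$ that meets $\Sigma\cap P$. The cylinders $Q_{\rho_j}$ about these points have bounded overlap, and each has $\mu_{t^j}$-measure at least $\eps_2\rho_j/2$. They lie in $B_{\sqrt\tau}(y)\times(t_0-\tau/4,t_0+\tau/4)$, whose measure is at most $3\Lambda\rho_{j-1}$ by \eqref{diss}. So their number is at most an absolute constant times $\Lambda/\eta$. We fix $\eta$ so small that this is at most $\eta^{-3/2}$.

By iteration, $\Sigma\cap P$ meets at most $\eta^{-3l/2}$ boxes of generation $j-1+l$. Its projection to the time axis thus has measure at most $\eta^{l/2}\rho_{j-1}^2$ for every $l$. Hence the projection of $\Sigma$ is a null set.

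\emph{Step 4: conclusion.} Let $t_0\in\G_M$ lie outside this projection. For each $y$ there is $j\ge j_0$ with $\lim_kD_j(t^j)<\eps_2/2$. The convergence is locally uniform in $y$, so Step 2 applies in a neighbourhood of $y$ for all large $k$. For $y$ outside a fixed bounded set, $D_{j_0}(t^{j_0})=0$, by Corollary \ref{cor} and because a free flow stays in its convex hull.

By compactness, \eqref{curvj} holds for all $y$ once $j$ and $k$ are large. Since $\rho_j\ge\eta\sqrt\tau/4$ on $I_j$, we obtain \eqref{R} with $\delta=c_2\eta/8$.
\end{proof}

For large $N$ let $\G_{M,N}$ be the set of $t_0\in\G_M$ satisfying \eqref{R}. These sets are closed and cover almost all of $\G_M$. It suffices to prove (R1) and (R2) at almost every point of a fixed $\G_{M,N}$. Constants may now also depend on $N$.

\subsection{The curve and its velocity}

\begin{proposition}\label{c1a}
Property {\rm(R1)} holds at every $t_0\in\G_{M,N}$, and $\gamma_{t_0}$ is the $C^1$ limit of a subsequence of $\Gamma_k(t_0)$.
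\end{proposition}

\begin{proof}
Let $0<\tau\le1/N$. By \eqref{R} and the interior estimates for free flows \cite{EH}, we have $|\partial_s^i\kappa|\le C_i\tau^{-(i+1)/2}$ for $|r-t_0|\le\delta^2\tau/2$. So \eqref{heat} has uniformly smooth coefficients on parabolic cylinders in the curve whose size is a small multiple of $\sqrt\tau$. By Lemma \ref{local}, the oscillation of $f$ on such a cylinder is at most $Ce_k(t)$. Linear interior estimates give
\begin{equation}\label{schauder}
|\partial_s^if|\le Ce_k(t)\,\tau^{-i/2}\quad\text{on }\Gamma_k(t,t_0),\qquad i=1,2,3 .
\end{equation}

Parametrize $t\mapsto\Gamma_k(t,t_0)$ so that it moves in the normal direction. By \eqref{var} with $w=f_s$,
\[
|\partial_t\theta|+\big|\partial_t\log|\gamma_x|\big|\le Ce_k\tau^{-1},\qquad|\partial_t\kappa|\le Ce_k\tau^{-3/2}.
\]
We integrate the first bound over $[t,t_0]$ and the second over $[t_0-1/N,t]$, using \eqref{emorrey} on dyadic intervals. It follows that arclengths on $\Gamma_k(t,t_0)$ and $\Gamma_k(t_0)$ are comparable, and that
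\[
|\theta(x,t_0)-\theta(x,t)|\le C\tau^{\alpha/2},\qquad|\kappa(x,t)|\le C\tau^{(\alpha-1)/2}.
\]

For two points of $\Gamma_k(t_0)$ at arclength distance $\ell\le N^{-1/2}$, choose $\tau=\ell^2$. Their tangent angles then differ by at most $C\ell^\alpha$. The lengths are at most $\Lambda$, and they are bounded below by the isoperimetric inequality. By \eqref{ptconv} the curves stay in a bounded set. A subsequence of their constant speed parametrizations therefore converges in $C^1$ to a $C^{1,\alpha}$ immersion. Its winding number is $\chi_{E(t_0)}$ almost everywhere, by \eqref{ptconv}.
\end{proof}

\begin{proposition}\label{law}
Let $\phi\in C^1_c(\R^2)$. If $t_0,t_1\in\G_{M,N}$ and $\Delta=|t_1-t_0|$ is small, then
\begin{equation}\label{lawest}
\Big|\int_{E(t_1)}\phi\,dx-\int_{E(t_0)}\phi\,dx-\int_{t_0}^{t_1}\mathcal V(\gamma_{t_0},\psi(\cdot,t);\phi)\,dt\Big|\le C\|\phi\|_{C^1}\Delta^{1+\alpha/8}.
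\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ptconv} and Proposition \ref{c1a}, it suffices to prove this for the classical flows, uniformly in $k$. We drop $k$ and assume $\|\phi\|_{C^1}\le1$. Put $\sigma=\Delta^{1-\alpha/4}$ and $t_2=t_0-\sigma$. For small $\Delta$ we have $\Delta\le\delta^2\sigma/2$ and $2\sigma\le1/N$. With $F(t,r)=\int_{E(t,r)}\phi\,dx$,
\begin{equation}\label{split}
\begin{split}
F(t_1,t_1)-F(t_0,t_0)={}&\int_{t_2}^{t_1}\partial_tF(t,t_1)\,dt-\int_{t_2}^{t_0}\partial_tF(t,t_0)\,dt\\
&+\int_{t_0}^{t_1}\partial_rF(t_2,r)\,dr .
\end{split}
\end{equation}

\emph{The forcing terms.} Let $i\in\{0,1\}$ and $t_2\le t\le t_i$. Join $E(t,t_i)$ to $E(t_0)$ through $E(t_2,t_i)$ and $E(t_2,t_0)$. By \eqref{schauder}, \eqref{emorrey} and \eqref{R}, we get $|E(t,t_i)\triangle E(t_0)|\le C\sqrt\sigma$.

Let $\rho=\sqrt\sigma$, and let $u_\rho$ be the field with stream function $\psi_\rho$. Then $|u_\rho|\le Cm(t)\sigma^{(\alpha-1)/2}$. By Lemma \ref{local} and \eqref{dens}, each $\approx$ below holds with an error of at most $Cm(t)\sigma^{\alpha/2}$:
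\begin{align*}
\partial_tF(t,t_i)=-\int_{\Gamma(t,t_i)}f\phi_s\,ds
&\approx-\int_{\Gamma(t,t_i)}\psi_\rho\phi_s\,ds=\int_{E(t,t_i)}u_\rho\cdot\nabla\phi\,dx\\
&\approx\int_{E(t_0)}u_\rho\cdot\nabla\phi\,dx\approx-\int_{\Gamma(t_0)}\psi(\cdot,t)\phi_s\,ds .
\end{align*}
Since $\int_{t_2}^{t_i}m\,dt\le2M\sigma$, the first two terms in \eqref{split} add up to
\[
-\int_{t_0}^{t_1}\!\!\int_{\Gamma(t_0)}\psi(\cdot,t)\phi_s\,ds\,dt+O(\sigma^{1+\alpha/2}).
\]

\emph{The curvature term.} We have $\partial_rF=-H$, where $H(t,r)=\int_{\Gamma(t,r)}\phi\kappa\,ds$. By \eqref{var}, the variation of $H$ under a normal speed $w$ is
\[
\int(\phi_sw_s+\kappa w\,\nu\cdot\nabla\phi)\,ds .
\]
Taking the speed $-\kappa$ gives $|\partial_rH(t_2,r)|\le C/\sigma$ for $|r-t_0|\le\Delta$. Taking the speed $f_s$ gives $|\partial_tH(t,t_0)|\le Ce(t)/\tau$. Hence, for $r$ between $t_0$ and $t_1$,
\[
H(t_2,r)=\int_{\Gamma(t_0)}\phi\kappa\,ds+O(\Delta/\sigma+\sigma^{\alpha/2}).
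\]

The total error in \eqref{split} is $O(\sigma^{1+\alpha/2}+\Delta^2/\sigma)=O(\Delta^{1+\alpha/8})$.
\end{proof}

Almost every $t_0\in\G_{M,N}$ is a density point of $\G_{M,N}$ and a Lebesgue point of $t\mapsto\psi(\cdot,t)\in C_0$. At such a point we divide \eqref{lawest} by $\Delta$ and let $t_1\to t_0$ within $\G_{M,N}$. Since \eqref{vel} is affine and continuous in $\psi\in C_0$, we obtain (R2). This completes the proof of Theorem \ref{main2}.

\section{Final remarks}\label{final}
\begin{itemize}
\item[(1)] For $p<2$, the quantity $\sup_tL(\Gamma(t))$ cannot be bounded in terms of $\Gamma(0)$ and $\|u\|_{L^1_tW^{1,p}}$. To see this, take $x\in\Gamma(0)$ and rotate $B_{\rho/2}(x)$ by $n$ turns, using a circular flow supported in $B_\rho(x)$. The norm of $u$ is at most $Cn\rho^{2/p}$, regardless of the duration. As the duration tends to zero, the solution approaches the transported curve, whose length is at least $cn\rho$. With $n\approx\rho^{-1/2-1/p}$ and $\rho\to0$, the norm tends to zero and the length to infinity. So the uniform length bound of \cite{LT1} has no counterpart here, and we do not claim Brakke's inequality.
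\item[(2)] The existence theorem of \cite{LT1} allows compressible fields and networks with junctions, and the present results do not. Proposition \ref{lin} uses both $\operatorname{div}u=0$ and the dimension. For surfaces in $\R^3$, the equation for $w\,d\mathcal H^2$ has an additional term containing the Gauss curvature. Whether finite area at almost every time persists in these settings is left open.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{epsreg}}

We use White's local regularity theorem \cite{Whi} in the form of \cite[Theorem 5.6]{Eck}. Suppose that an embedded arc moves smoothly by curvature for $r_*-2\varrho^2\le r\le r_*$, with no endpoint in $B_{2R}(p)$, where $\varrho\le R/4$. The quantities
\begin{equation}\label{gauss}
\int\Phi_{y,r'}(x,r)\Big(1-\frac{|x-y|^2+2(r-r')}{R^2}\Big)_+^3\,ds
\end{equation}
are nonincreasing in $r<r'$ as long as the endpoints avoid the support of the integrand. There is an absolute $\eps_W>0$ with the following property. If \eqref{gauss} is at most $1+\eps_W$ for all $y\in B_\varrho(p)$, $r'\in(r_*-\varrho^2,r_*]$ and $r\in(r'-\varrho^2,r')$, then $|\kappa|\le C/\varrho$ at $(p,r_*)$. Our task is to isolate one strand to which this applies.

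By scaling, assume $\iint_{Q_1(0,0)}\kappa^2\le\eps$. We first fix a small absolute constant $a>0$ and then take $\eps\ll a$. Put $\varrho=\sqrt{a/3}$. We use the normal parametrization and consider a point $p=\gamma(x_*,r_*)$ with $(p,r_*)\in Q_\varrho(0,0)$. Choose $r_1\in(-2a,-a)$ with $\int_{B_1}\kappa^2ds\le\eps/a$ at time $r_1$.

The function $|\gamma|^2+2r$ solves the heat equation. Let $\mathcal C$ be the component of $\{|\gamma|^2+2r<3a\}$ in $(\R/\mathbb Z)\times[r_1,r_*]$ that contains $(x_*,r_*)$. By the minimum principle, $\mathcal C$ contains a point $(x_1,r_1)$. On $\mathcal C$ we have $|\gamma|<\sqrt{7a}\le1/16$.

At time $r_1$, the arc of length $1$ centred at $x_1$ lies in $B_1$ and has total curvature at most $\vartheta=\sqrt{\eps/a}$. In particular it is a proper subarc of the curve.

Follow a point $x$ of this arc for $r\in[r_1,a]$. As long as $\int_{r_1}^r\kappa^2\le1$ along its trajectory, it moves by at most $\sqrt{3a}\le1/8$ and so stays in $B_1$. If this integral reaches $1$, then $|\gamma_x|$ has lost more than half of its initial value, because $\partial_r|\gamma_x|=-\kappa^2|\gamma_x|$. Hence the points for which this happens have initial length at most $2\eps$.

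We can therefore choose $x_-$ and $x_+$ on the two sides of $x_1$, at arclength distance between $3/8$ and $1/2$ from it, which move by at most $1/8$ up to time $a$. They start outside $B_{1/4}$, so they stay outside $B_{1/8}$. The connected set $\mathcal C$ thus avoids the lines $x=x_\pm$, and so $x_*\in(x_-,x_+)$.

The arcs $\gamma([x_-,x_+],r)$ have no endpoint in $B_{1/8}$. At time $r_1$ the arc is a graph of slope at most $\tan\vartheta$. Take $R=1/32$. At time $r_1$ the quantities \eqref{gauss} for this arc are at most $(1+6a/R^2)^3/\cos\vartheta$, which is less than $1+\eps_W$ by the choice of $a$ and $\eps$. By monotonicity the same bound holds at later times. Hence $|\kappa|\le C/\varrho$ at $(p,r_*)$, which proves the lemma. \qed

\end{document}
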